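# Boundary wrapping corrections beyond the leading order in planar AdS/CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the boundary Lüscher correction of a magnon between two $Y=0$ branes at finite coupling, including the shift of its momentum. We prove that its dynamical poles cancel exactly, and that every order of its weak coupling expansion consists of multiple zeta values with no rational term. The first two orders are found in closed form for all lengths and mode numbers. This yields the seven-loop anomalous dimension of the operator $\mathcal O_Y(ZYZ)$.

## 1 Introduction

Integrability has brought the spectrum of single trace operators in planar $\mathcal N=4$ SYM under control. Long operators are described by the asymptotic Bethe Ansatz [2, 3], while short ones also receive wrapping corrections. For the Konishi operator, Lüscher formulas gave these at four [4], five [5], six and seven loops [6]. Functional equations go further [7], and Marboe and Volin used them to prove that dimensions in the $sl(2)$ sector consist of multiple zeta values (MZVs) at every order [8].

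Much less is known for determinant-type operators, which are dual to open strings on giant gravitons [9]. Correa and Young computed the finite size corrections of the ground states [10]. Bajnok and Palla [1] proposed a Lüscher formula for excited states. For the shortest one-impurity operator on the $Y=0$ brane they obtained
$$\Delta E=192\,g^{12}(4\zeta_5-7\zeta_9).\tag{1}$$
Bajnok, Nepomechie, Palla and Suzuki [11] constructed the asymptotic Y-functions and evaluated several more one-particle states. They observed that rational terms never appear, and left this unexplained. Branes at an angle were studied in [12, 13]. To our knowledge, all results for these excited states stop at the leading wrapping order and were obtained one state at a time.

Here we treat all one-impurity states of the $SU(2)$ sector on a strip of any width $L\ge2$. We obtain:

- the single wrapping correction at finite coupling, with the momentum shift included, in a form free of dynamical poles, eqs. (13) and (18);
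- a proof that each of its perturbative orders contains only MZVs of weight at least $2L+1$, which explains the observation of [11];
- a closed formula (22) for its first two orders, and the seven-loop anomalous dimension (24).

Our input is the boundary Lüscher formula of Section 3.1. As in [1, 4, 5], it is a conjecture when the scattering is non-diagonal. The results above are derived from it.

The treatment of the momentum shift follows [4, 5]. The idea that the Bethe equations remove dynamical poles comes from [4–7], and it was checked at leading order for open strings in [1, 13]. A leading order formula of arbitrary length is known for a closed string magnon in the $\beta=\frac12$ deformed theory [14].

Section 2 computes the asymptotic energies. Section 3 derives the finite coupling correction, Section 4 expands it, and Section 5 concludes. Three appendices contain the scalar factor, the matrix part and the Euler sums.

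## 2 One-impurity operators and their asymptotic energies

This section fixes the notation and solves the boundary Bethe-Yang (BBY) equation of the shortest operator through seven loops.

### 2.1 The BBY equation

The $L-1$ operators
$$\mathcal O_Y(Z^kYZ^{L-k})=\epsilon^{j_1\dots j_N}_{i_1\dots i_N}Y^{i_1}_{j_1}\cdots Y^{i_{N-1}}_{j_{N-1}}(Z^kYZ^{L-k})^{i_N}_{j_N},\qquad k=1,\dots,L-1,$$
mix with each other. Their eigenstates describe one magnon, labelled $(11)$ in [1], on a strip of width $L$. With $g^2=g_{YM}^2N/16\pi^2$ we write
$$b=4\sin^2\tfrac p2,\qquad E=\sqrt{1+4bg^2},\qquad P=\frac{E+1}{E-1},\qquad x^\pm=\sqrt P\,e^{\pm ip/2},\qquad \tau=x^++x^-.$$
The rapidity $u$ is defined by $g(x^\pm+1/x^\pm)=u\pm\frac i2$. Reversing the momentum means $x^\pm\to-x^\mp$.

The dressing factor [3] is $\sigma(p',p)=s_p(x'^+)/s_p(x'^-)$, where
$$\log s_p(z)=2i\sum_{j,k\ge1}\sin\tfrac{\pi(j-k)}2\,\frac{\kappa_{jk}}{z^{j}}\Big[\frac1{(x^+)^{k}}-\frac1{(x^-)^{k}}\Big],\qquad \kappa_{jk}=\int_0^\infty\!dt\,\frac{J_j(2gt)J_k(2gt)}{t(e^t-1)}.\tag{2}$$
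This series has real coefficients, and $s_{-p}(z)=s_p(-z)$. It also shows that $\sigma(p,p)=1$ and $\sigma(p',-p)=\sigma(p,-p')$.

Setting $\sigma(p,-p)=e^{i\theta(p)}$, the BBY equation of [1] reads
$$B(p)\equiv2Lp-2\theta(p)=2\pi n,\qquad n=1,\dots,L-1,\tag{3}$$
$$\theta(p)=16\sum_{j\ \rm odd}\ \sum_{k\ \rm even}\sin\tfrac{\pi(j-k)}2\,\kappa_{jk}\,P^{-\frac{j+k}2}\sin\tfrac{jp}2\sin\tfrac{kp}2 .$$

### 2.2 Seven-loop solution for $L=2$

At $p=\pi/2$ and through order $g^{12}$, the only coefficients that contribute to $\theta$ are
$$\kappa_{12}=\zeta_3g^3-10\zeta_5g^5+105\zeta_7g^7-1176\zeta_9g^9,\qquad\kappa_{32}=2\zeta_5g^5-35\zeta_7g^7 .$$
They give
$$\begin{aligned}\theta_0\equiv\theta(\tfrac\pi2)=-32g^6\big[&\zeta_3-(6\zeta_3+10\zeta_5)g^2+(36\zeta_3+56\zeta_5+105\zeta_7)g^4\\&-(224\zeta_3+320\zeta_5+560\zeta_7+1176\zeta_9)g^6\big].\end{aligned}$$
At lowest order $\theta'(\frac\pi2)=2\theta_0$, so $p=\frac\pi2+\frac12\theta_0+\frac12\theta_0^2+O(g^{14})$. Inserting this into the dispersion relation we find
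$$\begin{aligned}E-1={}&4g^2-8g^4+32g^6-(160+64\zeta_3)g^8+(896+640\zeta_3+640\zeta_5)g^{10}\\&-(5376+5376\zeta_3+6144\zeta_5+6720\zeta_7)g^{12}\\&+(33792+43008\zeta_3+2048\zeta_3^2+50176\zeta_5+62720\zeta_7+75264\zeta_9)g^{14}.\end{aligned}\tag{4}$$
Through $g^{12}$ this agrees with eq. (2.68) of [13].

## 3 The single wrapping correction at finite coupling

We first state the Lüscher formula. We then write its two parts as the variation of a single functional, and remove the dynamical poles from that functional.

### 3.1 Lüscher formula on the strip

A mirror bound state of charge $Q$ and real rapidity $v$ is parametrized by
$$w=\tfrac Q2-iv,\qquad\bar w=\tfrac Q2+iv,\qquad\xi(w)=\frac{w}{2g}\Big(1+\sqrt{1+4g^2/w^2}\Big).$$
The function $\xi$ is odd, with a cut on $[-2ig,2ig]$. The Zhukovsky variables are $z^+=X\equiv i\xi(w)$ and $1/z^-=\bar X\equiv-i\xi(\bar w)$. A dot on a function of $w$ denotes $-i\partial_w$, so that $\dot X=X^2/[g(X^2-1)]$. The mirror energy and momentum satisfy
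$$e^{\tilde E_Q}=X\bar X,\qquad\frac{dq}{dv}=h(w)+h(\bar w),\qquad h=-ig\,\partial_w\Big(X-\frac1X\Big)=\frac{X^2+1}{X^2-1}.$$

One boundary emits a pair of mirror particles, the pair scatters on the magnon, and the other boundary absorbs it. The amplitude is [1]
$$Y_Q(v)=e^{-2L\tilde E_Q}\,\mathrm{Tr}\big[\bar{\mathbb K}(v)\,\mathbb S(v_1,p)\,\mathbb K(v)\,\mathbb S(v_2,p)\big]_{v_1=-v_2=v}.\tag{5}$$
This process changes the energy directly, and it also modifies the BBY equation:
$$B(p)=2\pi n+\Phi,\qquad\Phi=\sum_{Q\ge1}\int_0^\infty\frac{dv}{2\pi}\,\mathcal DY_Q,\qquad\mathcal D=\partial_{v_1}+\partial_{v_2}.\tag{6}$$
Here $\mathcal D$ acts before we set $v_1=-v_2=v$. The $(11)$ magnon is the only one-particle state with its Cartan charges, so both traces act on it as numbers.

For diagonal scattering, (6) follows by applying the argument of [5, Section 3] to the boundary TBA [15]. That argument gives $\int_{\mathbb R}\frac{dv}{2\pi}\,Y\,\partial_v\log S(v,p)$ with $Y$ even, which folds into (6). The non-relativistic conjecture in [1] differentiates only the first S-matrix on the half line. We keep both terms, as the relativistic formula of [1] does. Section 3.3 provides a check of the sign and normalization of $\Phi$.

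The single wrapping correction is therefore
$$\Delta E=-\sum_{Q\ge1}\int_0^\infty\frac{dv}{2\pi}\Big[\frac{dq}{dv}\,Y_Q-\lambda\,\mathcal DY_Q\Big],\qquad\lambda=\frac{E'(p)}{B'(p)},\tag{7}$$
evaluated on the solution of (3).

As in [4, 11], we assume that there are no $\mu$-terms at weak coupling. Two virtual pairs are expected to contribute first at order $Y_Q^2\sim g^{8L+8}$, as happens for closed strings [6, 7].

### 3.2 Factorized form

We introduce three functions of $w$,
$$H=X^2+\frac{P^2}{X^2}-2P\cos p,\qquad G=\frac{2\tau}g\,\frac{X^2-P}{X^2-1},\qquad\ell_p=\log\frac{1-1/(Xx^+)}{1-1/(Xx^-)},\tag{8}$$
together with
$$\omega_p=s_p(X)^2e^{\ell_p+2\mathcal S[\ell_p]},\qquad\mathcal S[\ell](w)=\sum_{j\ge1}\Big(\ell(w+j)-\int_0^\pi\frac{d\varphi}\pi\,\ell(j+2ig\cos\varphi)\Big).\tag{9}$$
Appendices A and B show that, at any coupling,
$$Y_Q=4b^2g^4\,\phi(w)\phi(\bar w)\Big[2-\frac{H(w)}{H(\bar w)}-\frac{H(\bar w)}{H(w)}\Big],\qquad\phi=\frac{\omega_p\,\omega_{-p}}{w\,\xi^{2L}},\tag{10}$$
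$$\frac{\mathcal DY_Q}{Y_Q}=\nu(w)+\nu(\bar w)+2\frac{G(w)-G(\bar w)}{H(w)-H(\bar w)}-\frac{G(w)}{H(w)}-\frac{G(\bar w)}{H(\bar w)},\qquad\nu=\frac{\dot\omega_p}{\omega_p}-\frac{\dot\omega_{-p}}{\omega_{-p}}.\tag{11}$$

Equation (11) says that $\mathcal D$ acts on (10) by varying $\phi$ by $\nu\phi$ and $H$ by $G$. Likewise, multiplication by $dq/dv$ varies $\phi$ by $h\phi$. We define the symmetric pairing
$$\langle f,k\rangle=\sum_{Q\ge1}\int_{-\infty}^\infty\frac{dv}{2\pi}\,f(\bar w)\,k(w).\tag{12}$$
Then (7) becomes
$$\Delta E=4b^2g^4\,\frac{dW}{d\varepsilon}\Big|_{\varepsilon=0},\qquad W=\Big\langle\phi_\varepsilon H_\varepsilon,\frac{\phi_\varepsilon}{H_\varepsilon}\Big\rangle-\langle\phi_\varepsilon,\phi_\varepsilon\rangle,\tag{13}$$
where $\phi_\varepsilon=\phi\,e^{\varepsilon(h-\lambda\nu)}$ and $H_\varepsilon=H-\varepsilon\lambda G$. From now on we work to first order in $\varepsilon$ and drop the subscript.

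### 3.3 Cancellation of the dynamical poles

We split $\phi=A\,\Omega$, where $\Omega=e^{\ell+2\mathcal S[\ell]}$ and
$$\ell=\ell_p+\ell_{-p}-\varepsilon\lambda(\dot\ell_p-\dot\ell_{-p}),\qquad A=\frac{s_p^2s_{-p}^2}{w\,\xi^{2L}}\exp\Big[\varepsilon h-2\varepsilon\lambda\Big(\frac{\dot s_p}{s_p}-\frac{\dot s_{-p}}{s_{-p}}\Big)\Big].$$
Under $w\to-w$ we have $s_p\to s_{-p}$ and $\ell_p\to-\ell_{-p}$. For real $w$, complex conjugation exchanges the labels $p$ and $-p$. Hence $A$ and $\ell$ are odd and $H$ is even. All three are real on the real axis and analytic off the cut.

The dynamical poles are the zeros $w=\pm\alpha,\pm\bar\alpha$ of $H$. At $\varepsilon=0$ we have $\alpha=\frac12-iu$, which corresponds to $X=x^+$. From (8),
$$\dot H=G\,\frac{X+P/X}{\tau}\qquad(\varepsilon=0),$$
so $\dot H=G$ at this point. The deformation therefore only shifts $u\to u+\varepsilon\lambda$, and $\alpha+\bar\alpha=1$ remains true. The polynomial $D(w)=(w-\alpha)(w-\bar\alpha)$ then obeys $D(1-w)=D(w)$. In particular the $Q=1$ integrand in (13) is regular on the contour.

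We now show that the residue
$$r=\operatorname*{Res}_{w=\alpha}\frac{Ae^{-\ell}}H$$
is purely imaginary. At $\varepsilon=0$, substituting $X=x^+$ gives
$$r=\frac{P-1}{P+1}\,\frac{s_p(x^+)^2s_{-p}(x^+)^2\,e^{-ipL}}{2\tau\,(x^+-x^-)\,(-P)^L}.$$
The dressing factors in the numerator have phase $\theta(p)$, and $x^+-x^-$ is imaginary. Thus $r$ is a real multiple of $ie^{-iB/2}$, which is imaginary by (3).

At first order in $\varepsilon$, taking the motion of $\alpha$ into account,
$$\frac{d\log r}{d\varepsilon}=h(\alpha)+i\lambda\,\partial_w\Big[2L\log X-4\log s_{-p}+2\ell_{-p}+\log w+\log\Big(X+\frac PX\Big)\Big]_{w=\alpha}.$$
Applying $-i\partial_w$ to the last three terms in the bracket gives
$$\frac1{g(x^+-1/x^+)}\Big[\frac{P-1}{P+1}+\frac{x^+-x^-}\tau\Big]=\frac{2P}{g\tau(P+1)},$$
which is real. For the remaining terms we use three facts:

- $\mathrm{Im}\,g(x^+-1/x^+)=E/2$;
- $\mathrm{Im}\log x^+=p/2$;
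- $4\,\mathrm{Im}(\dot s_{-p}/s_{-p})=d\theta/du$ at $X=x^+$, because $\sigma(p',-p)=\sigma(p,-p')$.

It follows that
$$\mathrm{Im}\frac{d\log r}{d\varepsilon}=\frac12\,\frac{dp}{du}\,\big(E'(p)-\lambda B'(p)\big)=0.\tag{14}$$
This would fail if $\Phi$ were multiplied by any constant other than one. It is a check on (6) at every coupling.

The number $\rho=r(\alpha-\bar\alpha)$ is therefore real. Consider
$$\mathcal K(w)=\frac AH-\rho\Big[\frac{e^{\ell(w)}}{D(w)}-\frac{e^{-\ell(w)}}{D(-w)}\Big].\tag{15}$$
By construction it has no pole at $\alpha$. Since it is real and odd, it has no dynamical pole at all.

It remains to sum the subtracted term. Let $\nabla f(w)=f(w)-f(w+1)$ and $M=\Omega e^{\ell}$. Definition (9) gives $M(w+1)=\Omega e^{-\ell}$, so
$$\frac\phi H=\Omega\,\mathcal K+\rho\,\nabla\Big(\frac MD\Big),\qquad\nabla M=2\Omega\sinh\ell.\tag{16}$$
Suppose $f$ is analytic for $\mathrm{Re}\,w>0$ and $k$ for $\mathrm{Re}\,w>\frac12$. In $\langle f,\nabla k\rangle$, a shift of the contour by $\frac12$ makes the $k(w+1)$ term at charge $Q$ cancel the $k(w)$ term at charge $Q+1$. In our case the terms vanish as $Q\to\infty$, so only the first term at $Q=1$ survives. We use this twice, together with $D(1-w)=D(w)$:
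$$\Big\langle\phi H,\nabla\frac MD\Big\rangle=\int\frac{dv}{2\pi}\,\frac{(\phi H)(\frac12+iv)\,M(\frac12-iv)}{D(\frac12-iv)}=\Big\langle\frac{\phi H}D,\nabla M\Big\rangle.\tag{17}$$
With the abbreviation $\{f,k\}=\langle\Omega f,\Omega k\rangle$ we arrive at
$$\boxed{\,W=\{AH,\mathcal K\}+2\rho\,\Big\{\frac{AH}D,\sinh\ell\Big\}-\{A,A\}\,}\tag{18}$$
This identity is exact in $g$. Every entry of the curly brackets is analytic outside the cut $[-2ig,2ig]$.

## 4 Weak coupling expansion

We use (18) first to determine the structure of all orders, and then to compute the first two.

### 4.1 Structure at all orders

At large $w$ the entries of (18) behave as
$$AH=O(w^{1-2L}),\qquad\mathcal K=O(w^{-3}),\qquad \frac{AH}D,\ A=O(w^{-1-2L}),\qquad\sinh\ell=O(w^{-1}).$$
The estimate for $\mathcal K$ uses the fact that it is odd.

The coefficients of these functions in the expansion in $g^2$ are rational in $w$. The only singularity is the shrinking cut, so the coefficients are polynomials in $1/w$ with the same decay. By (2) and (3), their numerical coefficients are polynomials in odd zeta values over the algebraic numbers. By (9), each order of $\Omega$ is a polynomial in $1/w$, zeta values and the harmonic sums $S_k(w)=\sum_{j\ge1}[j^{-k}-(j+w)^{-k}]$.

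Each order of (18) is thus a finite sum of terms $\langle w^{-m}\Pi,w^{-k}\Pi'\rangle$. Here $m\ge3$, $k\ge1$, $m+k\ge2L+2$, and $\Pi,\Pi'$ are products of harmonic sums, of weights $s$ and $s'$.

We use the standard Mellin representation of such functions [16]. One has $w^{-m}\Pi(w)=\int_0^1dx\,x^{w-1}F(x)$, where $F$ is a combination of MZVs and harmonic polylogarithms with letters $0,1$, of total weight $m+s-1$. Parseval's identity and the sum over $Q$ give
$$\langle w^{-m}\Pi,w^{-k}\Pi'\rangle=\int_0^1\frac{dx}{1-x}\,F(x)\tilde F(x),$$
where $\tilde F$ represents $w^{-k}\Pi'$. This convergent iterated integral is a combination of MZVs of weight $m+k-1+s+s'$.

We conclude that *every order of the single wrapping correction (7) is a linear combination, with algebraic coefficients, of MZVs of weight at least $2L+1$.* In particular no rational term appears at any order.

### 4.2 The first two orders for any length

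At this accuracy we may set $p=\pi n/L$ and $s_{\pm p}=1$, since the corrections to both are $O(g^6)$. The other ingredients are
$$g\xi=y\equiv w+\frac{g^2}w,\qquad h=1-\frac{2g^2}{w^2},\qquad\lambda=\frac{2g^2\sin p}L,\qquad\ell=\frac{2bg^2}w,$$
$$\Omega=1-2bg^2\Lambda(w),\qquad\Lambda(w)=2S_1(w)-\frac1w .$$
They show that $W=g^{4L}e^{2\varepsilon}[W_0+g^2(W_1+\varepsilon W_2)]$. Its derivative at $\varepsilon=0$ is therefore $2g^{4L}$ times the square bracket at $\varepsilon=\frac12$.

At $\varepsilon=\frac12$, and with $\beta=1/(g^2P)=b(1-2bg^2)$, we have
$$-\frac HP=\beta y^2+2\cos p+\frac1{\beta y^2}+\frac{4g^2\sin^2p}L\Big(1+\frac1{\beta y^2}\Big).$$
The normalization of $H$ drops out of $W$. Hence $\Delta E$ is $8b^2g^{4L+4}$ times the right side of (18), evaluated with
$$A=y^{-2L-1},\qquad H=b_*^2y^2+2b_*\cos p_*+y^{-2},$$
$$b_*=b\Big(1-2bg^2-\frac{2g^2\sin^2p}L\Big),\qquad p_*=p-\frac{g^2b\sin p}L .\tag{19}$$
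The terms proportional to $1/L$ come from the momentum shift. At lowest order $D=w^2-w+1/b$ and $H=b^2D(w)D(-w)/w^2$, so
$$\rho=\frac{\alpha^{-2L}}{2b^2}=\frac{(-1)^n(-b)^L}{2b^2}.$$

By Section 4.1, $\mathcal K$ equals its principal part at $w=0$ and has no $1/w$ term. At this order the subtraction in (15) affects only the $1/w$ term. Expanding $1/H$ in powers of $y^2$ therefore gives
$$\mathcal K=\sum_{j=1}^{L-1}(-b_*)^{j-1}\frac{\sin jp_*}{\sin p_*}\,y^{-k_j},\qquad k_j=2L+1-2j.$$

Appendix C shows that for odd $m,k\ge3$
$$\{y^{-m},y^{-k}\}=I_{m,k}+2bg^2\zeta_{m+k}+O(g^4),\tag{20}$$
where
$$\begin{aligned}I_{m,k}={}&\binom{m+k-2}{m-1}\zeta_{m+k-1}-g^2\Big[m\binom{m+k}{k-1}+k\binom{m+k}{m-1}\Big]\zeta_{m+k+1}+4bg^2\,T_{m,k},\\T_{m,k}={}&\sum_{\substack{a=3\\a\ \rm odd}}^{m+k-3}\Big[\binom{a-1}{m-1}+\binom{a-1}{k-1}\Big]\zeta_a\zeta_{m+k-a}-\zeta_m\zeta_k .\end{aligned}\tag{21}$$
By (15), the even zeta values in (20) contribute to the first and last terms of (18) a total of
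$$2bg^2\sum_{Q\ge1}\big[AH\mathcal K-A^2\big]_{w=Q}=-4\rho b^3g^2\zeta_{2L+2}.$$
Since $\langle f,1/w\rangle=\sum_Qf(Q)$, the middle term of (18) is
$$4\rho b^3g^2\sum_{Q\ge1}\frac{D(-Q)}{Q^{2L+3}}=4\rho b^3g^2\Big(\zeta_{2L+1}+\zeta_{2L+2}+\frac1b\zeta_{2L+3}\Big).$$
The even zeta values cancel. For every $L\ge2$ and $p=\pi n/L$ we obtain
$$\boxed{\begin{aligned}\Delta E=8b^2g^{4L+4}\Big\{&\sum_{j=1}^{L-1}(-b_*)^{j-1}\frac{\sin jp_*}{\sin p_*}\Big[b_*^2I_{2L-1,k_j}+2b_*\cos p_*\,I_{2L+1,k_j}+I_{2L+3,k_j}\Big]\\&-I_{2L+1,2L+1}+2g^2(-1)^n(-b)^L\big(b\,\zeta_{2L+1}+\zeta_{2L+3}\big)+O(g^4)\Big\}\end{aligned}}\tag{22}$$

The leading term can be compared with the literature. It gives
$$\begin{aligned}L=3,\ p=\tfrac{2\pi}3:&\quad 8g^{16}(3645\zeta_7+3402\zeta_9-4455\zeta_{11}-3861\zeta_{13}),\\L=4,\ p=\tfrac\pi2:&\quad-64g^{20}(224\zeta_9-1716\zeta_{13}+2431\zeta_{17}).\end{aligned}$$
These are eqs. (4.29) and (4.24) of [11]. The second was computed there for the conjugate impurity at width $2$, whose integrand equals ours at width $4$.

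### 4.3 The shortest operator at seven loops

For $L=2$ we have $b=2$, $b_*=2-10g^2$ and $\cos p_*=g^2$. The curly bracket in (22) becomes
$$(4-40g^2)I_{3,3}+4g^2I_{5,3}+I_{7,3}-I_{5,5}-8g^2(2\zeta_5+\zeta_7),$$
and (21) gives
$$\begin{aligned}I_{3,3}&=6\zeta_5+g^2(8\zeta_3^2-90\zeta_7),&I_{7,3}&=28\zeta_9+g^2(128\zeta_3\zeta_7+48\zeta_5^2-945\zeta_{11}),\\I_{5,3}&=15\zeta_7+O(g^2),&I_{5,5}&=70\zeta_9+g^2(240\zeta_3\zeta_7+8\zeta_5^2-2100\zeta_{11}).\end{aligned}$$
The wrapping correction is
$$\begin{aligned}\Delta E={}&192g^{12}(4\zeta_5-7\zeta_9)\\&+32g^{14}\big(32\zeta_3^2-256\zeta_5-308\zeta_7+40\zeta_5^2-112\zeta_3\zeta_7+1155\zeta_{11}\big)+O(g^{16}),\end{aligned}\tag{23}$$
whose first line reproduces (1). Adding (4), the anomalous dimension of $\mathcal O_Y(ZYZ)$ is
$$\boxed{\begin{aligned}\gamma={}&4g^2-8g^4+32g^6-(160+64\zeta_3)g^8+(896+640\zeta_3+640\zeta_5)g^{10}\\&-1344\,(4+4\zeta_3+4\zeta_5+5\zeta_7+\zeta_9)\,g^{12}\\&+\big(33792+43008\zeta_3+3072\zeta_3^2+41984\zeta_5+52864\zeta_7+75264\zeta_9\\&\qquad+1280\zeta_5^2-3584\zeta_3\zeta_7+36960\zeta_{11}\big)g^{14}+O(g^{16})\end{aligned}}\tag{24}$$
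The highest weight at seven loops is $11=2\cdot7-3$, as for the Konishi operator [6].

## 5 Conclusions

We have extended the leading wrapping correction of [1] to all one-impurity states of the $SU(2)$ sector and to higher orders in the coupling. The direct energy correction and the momentum shift combine into the variation of one functional, whose dynamical poles cancel exactly. This led to the all-order statement of Section 4.1, the closed formula (22) and the seven-loop dimension (24).

The pole cancellation and the cancellation of even zeta values both test the Lüscher formula (7), but they do not prove it. A derivation from an excited state boundary TBA or from a quantum spectral curve is still needed, and (24) has not been compared with Feynman diagrams.

For $L=2$, formula (18) should remain sufficient through eleven loops, although we have not reduced its higher orders to a basis of MZVs. Multiparticle states and the rotated branes of [13] are natural next cases.

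## A The scalar factor

We obtain the scalar factor by fusing the $sl(2)$ amplitude, with only the last constituent in mirror kinematics [4, 17]. Put $z_k=i\xi(w-k)$ for $0\le k<Q$, and $z_Q=z^-$. Then
$$S_0=\prod_{k=1}^Q\frac{z_k-x^+}{z_{k-1}-x^-}\,\frac{1-1/(z_{k-1}x^-)}{1-1/(z_kx^+)}\,\frac{s_p(z_{k-1})^2}{s_p(z_k)^2}.$$
For $0<k<Q$, and with $\alpha=\frac12-iu$, we have
$$\frac{z_k-x^+}{z_k-x^-}=e^{-\ell_p(w-k)}\frac{w-k-\alpha}{w-k+1-\alpha}.$$
The rational factors telescope, and we recover the form used in [1]:
$$S_0=\frac{(x^+-z^-)^2(\bar X-x^-)}{(X-x^+)(X-x^-)(\bar X-x^+)}\,\tilde\Sigma,\tag{A.1}$$
$$\log\tilde\Sigma=-\ell_p(w)+\ell_{-p}(\bar w)-2\sum_{k=1}^{Q-1}\ell_p(w-k)+2\log\frac{s_p(X)}{s_p(1/\bar X)}.$$

The function $s_p$ is continued inside the unit circle by the crossing relation, in a form due to Volin [18]:
$$\log s_p(z)+\log s_p(1/z)=-\mathcal S[\ell_p](-ia)-\mathcal S[\ell_{-p}](ia),\qquad a=g(z+1/z).\tag{A.2}$$
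To verify it for $|z|=1$, expand $\ell_{\pm p}$ in powers of $1/\xi$ and use
$$\xi(w)^{-k}=k\int_0^\infty\frac{dt}tJ_k(2gt)e^{-wt},\qquad e^{\pm iat}=J_0(2gt)+\sum_{j\ge1}(\pm i)^jJ_j(2gt)(z^j+z^{-j}).$$
The subtraction in (9) removes the $J_0$ term, and the rest reproduces (2). At order $g^2$, (A.2) agrees with eq. (44) of [5].

Now take $z=\bar X$, so that $ia=\bar w$ and $-ia=w-Q$. Since
$$\mathcal S[\ell_p](w-Q)=\mathcal S[\ell_p](w)+\sum_{k=0}^{Q-1}\ell_p(w-k),$$
the intermediate constituents drop out, leaving
$$\tilde\Sigma=\omega_p(w)\,\omega_{-p}(\bar w).\tag{A.3}$$
For the second mirror particle $w$ and $\bar w$ are exchanged. Hence $\tilde\Sigma_1\tilde\Sigma_2=(\omega_p\omega_{-p})(w)\,(\omega_p\omega_{-p})(\bar w)$ and $\mathcal D\log(\tilde\Sigma_1\tilde\Sigma_2)=\nu(w)+\nu(\bar w)$.

## B The matrix part

For a mirror particle we write $X=z^+$, $V=1/z^-$ and $m=XV$, and we set
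$$\delta=x^+-x^-,\qquad\tilde\eta^2=-i\delta e^{ip/2},\qquad\eta^2=\frac{i\sqrt m\,(1-m)}V,\qquad\mathcal N=\frac{m^{-1/2}}{(x^+-z^-)(V-x^-)}.$$
The S-matrix coefficients of [4] are listed in Appendix B of [1]. Divided by $\mathcal N$, they are
$$\begin{aligned}a_5^5&=(x^+-X)(V-x^-),&2a_8^8&=(x^--X)(V-x^+),\\a_9^9&=e^{ip/2}(x^--X)(V-x^-),&a_+&=e^{-ip/2}(x^+-X)(V-x^+),\\a_5^6&=i\sqrt Q\,\tilde\eta\eta\,(V-x^-),&a_2^3&=\frac{2iV}{\sqrt{Qm}}\,\tilde\eta\eta\,e^{-ip/2}(x^+-X),\\a_8^7&=-\frac{iV}{\sqrt{Qm}}\,\tilde\eta\eta\,(x^--X),&a_4^3&=i\frac{Q-1}{\sqrt Q}\,\tilde\eta\eta\,e^{-ip/2}(V-x^+),\end{aligned}$$
and $a_-=\delta(P-m)/\sqrt P$, where $a_\pm=\frac12(a_9^9\pm a_3^3)$.

Let a hat mark the second particle, and let $\leftrightarrow$ denote the terms with the two particles exchanged. Summing the four contributions in Section 4 of [1], one $su(2|2)$ trace equals $\mathcal N_1\mathcal N_2\,t$, with
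$$\begin{aligned}t={}&(Q+1)\hat a_5^5a_5^5+4(Q-1)\hat a_8^8a_8^8-Q\big[\hat a_9^9a_++\leftrightarrow\big]-Qe^{\tilde E_Q}\hat a_-a_-\\&-ie^{\tilde E_Q/2}\Big[\tfrac{Q+1}2\,\hat a_5^6a_2^3+Q\,\hat a_8^7a_4^3+\leftrightarrow\Big].\end{aligned}$$
The factors of $e^{\tilde E_Q}$ belong to the boundary states, so $\mathcal D$ does not act on them. Define
$$R_\pm=(x^\mp-X_1)(V_2-x^\pm),\qquad\bar R_\pm=(x^\pm-X_2)(V_1-x^\mp),\qquad c_i=e^{\tilde E_Q/2}\,\frac{\eta\hat\eta\,V_i}{\sqrt{m_i}}.$$
Then
$$\begin{aligned}t={}&R_-\bar R_+-R_+\bar R_--Q(R_+-R_-)(\bar R_+-\bar R_-)-Qe^{\tilde E_Q}\frac{\delta^2}P(P-m_1)(P-m_2)\\&+\delta c_1\big[(Q+1)R_--(Q-1)R_+\big]+\delta c_2\big[(Q+1)\bar R_+-(Q-1)\bar R_-\big].\end{aligned}\tag{B.1}$$

**The trace.** At $v_1=-v_2=v$ we have $X_1=-V_2=X$ and $V_1=-X_2=\bar X$. Therefore
$$R_\pm=X^2\pm\delta X-P,\qquad\bar R_\pm=\bar X^2\pm\delta\bar X-P,\qquad c_1=(m-1)\bar X,\qquad c_2=-(m-1)X.$$
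The shortening conditions give $Q\,m\,\delta=(X-\bar X)(m-1)P/(P-1)$, and (B.1) reduces to
$$t=2\delta m(X-\bar X)(m+P)-\frac{Qm\delta^2}P(m+P)^2=\frac{\delta\,(X-\bar X)(m+1)(P^2-m^2)}{P-1}.\tag{B.2}$$

**Its derivative.** We have $\mathcal DX_1=\mathcal DV_2=\dot X$ and $\mathcal DV_1=\mathcal DX_2=\partial_v\bar X=\bar X^2/[g(\bar X^2-1)]$. It follows that
$$\mathcal DR_\pm=\tau\dot X,\qquad\mathcal D\bar R_\pm=\tau\,\partial_v\bar X,\qquad\mathcal Dm_1=-\mathcal Dm_2,\qquad\mathcal D(X_1V_2)=\mathcal D(X_2V_1)=0.$$
The products $c_1^2X_1V_2$ and $c_2^2X_2V_1$ are symmetric functions of $m_1$ and $m_2$, so $\mathcal Dc_i=0$. Hence $\mathcal Dt=2\tau\delta m(\bar X\dot X-X\partial_v\bar X)$, and
$$\frac{\mathcal Dt}t=\frac{2\tau(P-1)m^2}{g(X^2-1)(\bar X^2-1)(m^2-P^2)}=\frac{G(w)-G(\bar w)}{H(w)-H(\bar w)}.\tag{B.3}$$
The last step uses $H(w)-H(\bar w)=(X^2-\bar X^2)(1-P^2/m^2)$, with $H$ as in (8).

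**The full amplitude.** Using (A.1) and the boundary scalar factor of [1, 10],
$$Y_Q=m^{-2L}\,\bar K_0K_0\,\frac{t^2\,\tilde\Sigma_1\tilde\Sigma_2}{m_1m_2\,R_+R_-\bar R_+\bar R_-},\qquad\bar K_0K_0=\frac{4g^2(X+\bar X)^2}{w\bar w\,(m+1)^2}.$$
Here $R_+R_-=X^2H(w)$ and $\mathcal D\log(R_+R_-)=G(w)/H(w)$, and similarly for the barred factors. Also $\delta/(P-1)=ibg$. Combining these with (A.3), (B.2) and (B.3) gives (10) and (11).

## C Euler sums

Closing the contour in (12) gives $\langle f,(w-z)^{-1}\rangle=\sum_Qf(Q-z)$ for small $z$. In particular
$$\langle w^{-m},w^{-k}\rangle=\binom{m+k-2}{m-1}\zeta_{m+k-1}.$$
Since $y^{-m}=w^{-m}-mg^2w^{-m-2}$, this accounts for the first two terms of $I_{m,k}$.

The two factors of $\Omega$ add $-2bg^2\mathcal J_{m,k}$, where $\mathcal J_{m,k}$ is the coefficient of $x^{m-1}z^{k-1}$ in
$$\mathcal J(x,z)=\sum_{Q\ge1}\frac{\Lambda(Q-x)+\Lambda(Q-z)}{Q-x-z}.$$
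We need only monomials containing both variables, and their coefficients converge. With $Z(x)=\sum_{a\ge2}\zeta_ax^{a-1}$ we have
$$\Lambda(Q-x)=-2Z(x)+2\sum_{j<Q}\frac1{j-x}+\frac1{Q-x}.$$
We pair $\frac1{j-x}$ with $\frac1{Q-j-z}$, which cancels the denominator $Q-x-z$. Up to monomials in a single variable, this gives
$$\mathcal J=2Z(x)Z(z)-2\big[Z(x)+Z(z)\big]Z(x+z)+\frac{Z(x+z)-Z(x)}z+\frac{Z(x+z)-Z(z)}x .$$

For odd $m$ and $k$ the total degree is even, so odd and even zeta values do not mix. The odd ones give $-2T_{m,k}$. The even ones are generated by $Z_e(x)=\frac1{2x}-\frac\pi2\cot\pi x$. The addition formula for the cotangent reduces their contribution to
$$\text{const}-\frac{Z_e(x)+Z_e(z)}{x+z},$$
whose coefficient of $x^{m-1}z^{k-1}$ is $-\zeta_{m+k}$. Thus $\mathcal J_{m,k}=-2T_{m,k}-\zeta_{m+k}$, which proves (20).
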